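\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nm}{\operatorname{Nm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Alternating extensions and the Hilbert property]{The rank of elliptic curves over alternating extensions and the Hilbert property of $E^{n-1}/A_n$}
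\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be a finitely generated field of characteristic zero, $E/K$ an elliptic curve and $n\geq 6$ an integer. We prove that the Calabi--Yau double cover $E^{n-1}/A_n$ of $\bbp^{n-1}$, and each of its quadratic twists, has the Hilbert property over $K$. In particular, $E$ gains rank over infinitely many extensions of degree $n$ with Galois group $A_n$, and over infinitely many with Galois group $S_n$ and any prescribed quadratic resolvent field.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{lot}, R.~Lemke Oliver and F.~Thorne gave lower bounds for the number of $S_n$-fields of degree $n$ over which an elliptic curve $E/\bbq$ gains rank. Such fields are plentiful for a geometric reason. If $E^{n-1}$ is viewed as the variety of $n$-tuples of points with sum $O$, then $E^{n-1}/S_n$ is the projective space $|nO|$, to which the Hilbert irreducibility theorem applies.

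In \cite{ik}, B.-H.~Im and J.~K\"onig studied rank gain for other prescribed Galois groups. Assuming the parity conjecture, they showed that most elliptic curves over $\bbq$ gain rank over infinitely many alternating extensions. Here the relevant quotient $E^{n-1}/A_n$ is a singular Calabi--Yau variety, and rational points on it are much harder to find. For $n=3$ it is birational to a K3 surface, which J.~Fearnley, H.~Kisilevsky and M.~Kuwata \cite{fkk} treated under additional hypotheses on $E$. Over a totally imaginary number field, and for $E$ with a rational point killed by neither $2$ nor $3$, Im \cite{im} constructed a curve of genus $0$ on it for some even $n$ depending on $E$. Im and M.~Larsen \cite{il} developed that method further. The affine analogue $\mathbb{A}^n/A_n$ was recently shown to be rational \cite{noether}.

One would like to know whether, for a given $n$, every elliptic curve gains rank over infinitely many $A_n$-extensions. A stronger question is whether $E^{n-1}/A_n$ has the \emph{Hilbert property}, that is, whether its rational points form a set which is not thin in the sense of \cite[Chapter 3]{serre}. P.~Corvaja and U.~Zannier \cite{cz} raised the latter question for simply connected varieties with dense rational points; in our case the density is part of the problem. We answer both questions for every $n\geq 6$. More precisely, we prove in section 6 that if $K$ is any finitely generated field of characteristic zero, $E/K$ is any elliptic curve and $d\in K^*$, then the quadratic twist by $d$ of the double cover $E^{n-1}/A_n\to\bbp^{n-1}$ has the Hilbert property over $K$. The result is unconditional, the ground field is not enlarged, and $E(K)$ may be trivial. We do not settle the degrees $3$, $4$ and $5$.

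The proof does not look for rational curves on $E^{n-1}/A_n$. It uses a fibration by abelian varieties. To a divisor $D\in|nO|$ we attach the spectral curve of the elliptic Calogero--Moser system whose particles are at rest at the points of $D$. The divisors with a given spectral curve form an open subset of a torsor under a Prym group. A Pfaffian argument shows that the discriminant of $D$ modulo squares depends only on the spectral curve. So the group law on the Prym variety produces new divisors with the same discriminant. We apply it to reducible divisors, whose discriminants are easy to prescribe, and show that the resulting divisors have large Galois groups.

The Lax matrix and its spectral curves are due to I.~Krichever \cite{kr}, and their description by vector bundles to A.~Gorsky and N.~Nekrasov \cite{gn}. The relation between particles at rest and spectral curves with an involution is due to Krichever and A.~Zabrodin \cite{kz}. The rational limit of the Lax matrix is the skew-symmetric matrix which underlies J.-F.~Mestre's construction of $A_n$-extensions \cite{mestre}. Our arithmetic tool is the irreducibility theorem for abelian varieties of Corvaja, J.~Demeio, A.~Javanpeykar, D.~Lombardo and Zannier \cite{cdjlz}.

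In section 2, we reduce the Hilbert property to the existence of divisors with sufficiently large Galois groups.

In section 3, we describe the fibration and prove the formula for the discriminant.

In section 4, we show that the locus of divisors which split into two parts, each with sum $O$, is curved with respect to the flat structure of the fibers.

In section 5, we use this to pass from reducible divisors to irreducible ones with the same discriminant.

In section 6, we construct suitable divisors of degree $6$ with arbitrary discriminant and obtain the main theorem by induction on $n$.

\section{The double covers $X_n^d$ and a criterion for the Hilbert property}

Throughout, $K$ is a finitely generated field of characteristic zero and $E/K$ is an elliptic curve. We fix an embedding $\overline K\subset\bbc$ and write $G_F$ for the absolute Galois group of a field $F$. Let
$$W_n=\{(x_1,\ldots,x_n)\in E^n\mid x_1+\cdots+x_n=O\}\cong E^{n-1}.$$
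The quotient $W_n/S_n$ is the linear system $|nO|\cong\bbp^{n-1}$.

If $D\in|nO|$ is reduced and rational over a field $F$, we write $\disc D\in F^*/F^{*2}$ for the determinant of the trace form of the \'etale algebra $H^0(D,\cO_D)$. For $d\in K^*$, let $X_n^d$ be the normalization of $|nO|$ in the quadratic extension of its function field generated by the square root of $d$ times the discriminant of the generic divisor. Thus $X_n^1=W_n/A_n$, and $X_n^d$ becomes isomorphic to it over $K(\sqrt d)$. The two points of $X_n^d$ above a reduced $K$-rational divisor $D$ are $K$-rational exactly when $\disc D=d$.

We use two facts about abelian varieties over finitely generated fields of characteristic zero. The first is that there are only finitely many torsion points of bounded degree, as one sees by reducing at two closed points of a model with different residue characteristics. The second is the following.

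\begin{thm}[{\cite[Theorem 1.4]{cdjlz}}]\label{thm:cdjlz}
Let $A$ be an abelian variety over a finitely generated field $F$ of characteristic zero and $\Sigma\subseteq A(F)$ a Zariski dense subgroup. Let $Z\to A$ be a finite surjective morphism, with $Z$ normal and geometrically integral, which has no nontrivial \'etale subcover over $\overline F$. Then there is a coset of a finite index subgroup of $\Sigma$ over whose points the fibers of $Z$ are integral.
\end{thm}

Such a coset is Zariski dense. Since \'etale covers of abelian varieties are geometrically abelian, the theorem applies to every geometrically integral Galois cover with perfect Galois group.

For $N\geq 1$, let $\Pi_N=W_n[N]\rtimes A_n$. This is the geometric Galois group of the composite of $[N]:W_n\to W_n$ with $W_n\to W_n/A_n$.

\begin{lem}\label{lem:group}
Let $n\geq 5$. A normal subgroup $H$ of $\Pi_N$ with nontrivial image in $A_n$ equals $\Pi_N$. In particular, $\Pi_N$ is perfect.
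\end{lem}

\begin{proof}
As $A_n$ is simple, $H$ maps onto it. By normality, $H$ contains $(1-g)W_n[N]$ for every $g\in A_n$. The group $W_n[N]$ is generated by the elements $\tau\otimes(e_i-e_j)$ with $\tau\in E[N]$. Choose $l\neq i,j$ and $g\in A_n$ with $g(i)=j$ and $g(l)=l$. Then $e_i-e_j=(1-g)(e_i-e_l)$, so $H\supseteq W_n[N]$.
\end{proof}

\begin{defn}
Fix $n\geq5$, $d\in K^*$ and $N\geq 1$. A finite extension $K'/K$ is \emph{admissible} if $\sqrt d$, the points of $E[N]$, all endomorphisms of $E$, and all torsion points of $E$ of degree at most $n$ over $K$ are defined over $K'$.

Let $D\in |nO|$ be a reduced $K$-rational divisor with $\disc D=d$. Let $x\in W_n(\overline K)$ be an ordering of $D$, and choose $y\in W_n(\overline K)$ with $Ny=x$. For $K'$ admissible, the field $K'(y)$ is independent of these choices and is Galois over $K'$ with group contained in $\Pi_N$. We call $D$ \emph{$N$-full over $K'$} if this group is $\Pi_N$.

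We say that $H(n,d)$ \emph{holds} if such an $N$-full divisor exists for every $N$ and every admissible $K'$.
\end{defn}

\begin{lem}\label{lem:dense}
If $D$ is $N$-full over $K'$, then an ordering $x$ of $D$ generates a Zariski dense subgroup of $W_n$.
\end{lem}

\begin{proof}
The point $x_1$ has degree at most $n$ over $K$ and is not defined over $K'$, so it is not torsion. Hence the identity component $A$ of the closure of $\bbz x$ is nonzero. It is the image of an endomorphism of $E^n$, so it is defined over $K'$. Since $G_{K'}$ permutes the coordinates of $x$ through all of $A_n$, the subvariety $A$ is stable under $A_n$. The Lie algebra of $W_n$ is an irreducible representation of $A_n$, so $A=W_n$.
\end{proof}

The next argument passes from an abelian variety to a finite quotient. For Kummer varieties, compare \cite{gh}.

\begin{prop}\label{prop:criterion}
If $H(n,d)$ holds, then $X=X_n^d$ has the Hilbert property over $K$.
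\end{prop}

\begin{proof}
Let $Y_i\to X$ be finitely many dominant generically finite morphisms of degree at least $2$, with $Y_i$ integral. We must find a Zariski dense set of points of $X(K)$ which lift to no $Y_i(K)$. Let $\Omega$ be a finite Galois extension of $K(X)$ containing $K(\sqrt d)(W_n)$ and all the fields $K(Y_i)$. Over $\overline K$, it defines a Galois cover of $W_n$. Let $H_0$ be the subgroup of its Galois group generated by the inertia groups, and choose $N$ such that $[N]$ dominates the \'etale subcover corresponding to $H_0$. A component $Z\to W_n$ of the pull-back of our cover by $[N]$ has Galois group $H_0$, still generated by inertia. So it has no nontrivial \'etale subcover. Choose an admissible $K'$ over which $Z$ is defined and such that $\Omega\subseteq K'(Z)$. We have a tower
$$Z\longrightarrow W_n\stackrel{[N]}{\longrightarrow}W_n\longrightarrow X_{K'}.$$

Let $D$ be $N$-full over $K'$, with $x$ and $y$ as in the definition. For $t\in\bbz$ put $y_t=y+tx=(1+Nt)y$. The group $G_K$ permutes the coordinates of $Ny_t=(1+Nt)x$ as it permutes those of $x$. So if these coordinates are distinct, the image $\xi_t$ of $y_t$ in $X$ is $K$-rational. If $\gamma\in G_{K'}$ sends $y$ to $gy+\tau$, with $g\in A_n$ and $\tau\in W_n[N]$, then it sends $y_t$ to $gy_t+\tau$. Hence for the same $t$, the field $K'(y_t)=K'(y)$ has degree $|\Pi_N|$ over $K'$.

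By Lemma \ref{lem:dense}, we may apply Theorem \ref{thm:cdjlz} over $K'(y)$ to the group $\bbz x$ and to the cover $Z$ translated by $-y$. It gives a Zariski dense set of points $y_t$ over which the fiber of $Z$ is integral over $K'(y)$. Discarding a proper closed subset, we find that the whole fiber of $Z\to X$ above $\xi_t$ is the spectrum of a field of degree $[K'(Z):K(X)]$ over $K$. The fiber of $Y_i$ is then the spectrum of a field of degree at least $2$, as required.
\end{proof}

\section{Spectral curves and the discriminant of a divisor}

Let $n\geq 3$ and $m=\lfloor n/2\rfloor$. Fix a nonzero invariant differential $dz$ on $E$ over $K$. We use $z$ both for the formal logarithm at $O$ and for the coordinate on $E(\bbc)=\bbc/\Lambda$. The bundles, curves and morphisms below are algebraic and commute with extension of the ground field, and we verify formulas over $\bbc$.

For $x\in E$, let $\cL_x$ be the line bundle $\cO((O)-(x))$ with a trivialization of its fiber at $O$. It is unique up to unique isomorphism. For a reduced divisor $D=(x_1)+\cdots+(x_n)$, put $\cV_D=\bigoplus_i\cL_{x_i}$. For $i\neq j$, there is a unique rational map $\Phi_{ij}:\cL_{x_j}\to\cL_{x_i}$ which is regular away from $O$ and has a simple pole of residue $1$ at $O$. Together with $\Phi_{ii}=0$, these define a rational endomorphism $\Phi=\Phi_D$ of $\cV_D$. Its residue is $J-1$, where $J$ is the matrix with all entries $1$. The normalized isomorphisms $\cL_x\otimes[-1]^*\cL_x\cong\cO$ give a perfect pairing
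$$\beta:\cV_D\otimes[-1]^*\cV_D\longrightarrow\cO.$$
If $D$ is rational over $F$, then $(\cV_D,\Phi,\beta)$ descends to $F$. The fiber at $O$ is then the \'etale algebra of $D$, and $\beta$ restricts to its trace form.

In the usual analytic frames, $\beta(v,w)(z)=\sum_i v_i(z)w_i(-z)$ and
\begin{equation}\label{eq:lax}
\Phi_{ij}(z)=\frac{\sigma(z+x_i-x_j)}{\sigma(z)\,\sigma(x_i-x_j)}\qquad(i\neq j),
\end{equation}
where $\sigma$ is the Weierstrass sigma function. Thus $\Phi(-z)^T=-\Phi(z)$, which says that $\Phi$ is skew-adjoint for $\beta$. Fix $z_0\in\bbc$ with $2z_0\notin\Lambda$. For $x\in\bbc^n$ with distinct coordinates, let $Y(x)$ be the matrix with zero diagonal and $Y_{ij}=1/(x_i-x_j)$. Then
\begin{equation}\label{eq:limit}
\lim_{\epsilon\to0}\ \epsilon\,\Phi_{\epsilon x}(z_0)=Y(x),
\end{equation}
locally uniformly in $x$.

Put $P_D(k,z)=\det(k-\Phi_D(z))$. It is unchanged by translating $D$. It belongs to the affine space $\cB$, defined over $K$, of monic polynomials $P$ of degree $n$ in $k$, with coefficients regular on $E-\{O\}$, such that
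\begin{enumerate}
\item[(a)] $P(-k,-z)=(-1)^nP(k,z)$, and
\item[(b)] the coefficients of $P(w-1/z,z)$, as a polynomial in $w$, have at most simple poles at $z=0$.
\end{enumerate}
Indeed, (b) holds because the residue $J$ of $\Phi+1/z$ has rank one. For $P\in\cB$, let $\rho_P(w)$ be the residue of $P(w-1/z,z)$ at $z=0$, and put
$$\Delta(P)=\begin{cases}\displaystyle\prod_{\omega\in E[2]-\{O\}}P(0,\omega)&\text{if $n$ is even,}\\[4mm] -\rho_P(0)&\text{if $n$ is odd.}\end{cases}$$

We record the local structure at $O$. The endomorphism $z\Phi+1$ is regular there with value $J$, whose eigenvalues are $n$ and $0$. By Hensel's lemma, the completion of $\cV_D$ at $O$ splits accordingly as $\cV'\oplus\cV''$, with ranks $1$ and $n-1$. The fiber $\cV''_O=\ker J$ is the space of elements of trace zero. Since $z\Phi+1$ vanishes on $\cV''_O$, the operator $\Phi+1/z$ preserves $\cV''$. Let $\Psi$ be the operator it induces on $\cV''_O$. Then
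\begin{equation}\label{eq:rho}
\rho_{P_D}(w)=-n\det(w-\Psi).
\end{equation}

\begin{lem}\label{lem:disc}
Let $D\in|nO|$ be reduced and rational over a field $F\supseteq K$. If $\Delta(P_D)\neq0$, then $\disc D=\Delta(P_D)$ in $F^*/F^{*2}$.
\end{lem}

\begin{proof}
Suppose that an invertible operator $M$ is skew-adjoint for a nondegenerate symmetric form with Gram matrix $S$. Then $SM$ is skew-symmetric, so $\det S\det M$ is the square of a Pfaffian. Thus $\det M$ and $\det S$ have the same square class.

Let $n$ be odd. Since $1/z$ is an odd function, $\Phi+1/z$ is skew-adjoint for $\beta$. So $\Psi$ is skew-adjoint for the trace form on $\cV''_O$. That form has determinant $n\cdot\disc D$ modulo squares, and the claim follows from \eqref{eq:rho}.

Let $n$ be even. As $D\in|nO|$, the bundle $\det\cV_D$ has a nowhere vanishing section $s$ over $F$. The function $(\det\beta)(s,[-1]^*s)$ is a constant $c\in F^*$, and evaluation at $O$ gives $c=\disc D$. At a point $\omega$ of order $2$, the pairing $\beta$ is a symmetric form on the fiber of $\cV_D$, with determinant $c$ modulo squares, for which $\Phi(\omega)$ is skew-adjoint. Hence $P_D(0,\omega)=\det\Phi(\omega)$ is $c$ times a square in the cubic \'etale $F$-algebra of $E[2]-\{O\}$. Taking the norm, we find that $\Delta(P_D)$ is $c^3$ times a square.
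\end{proof}

\begin{defn}
We call $P\in\cB$ \emph{good} if the curve $P=0$ in $\mathbb{A}^1\times(E-\{O\})$ is smooth, $\rho_P$ has $n-1$ distinct roots, and $\Delta(P)\neq0$.
\end{defn}

\begin{lem}\label{lem:base}
The space $\cB$ has dimension $m$, the map $D\mapsto P_D$ from $|nO|$ to $\cB$ is dominant, and a general $P\in\cB$ is good.
\end{lem}

\begin{proof}
Let $Q$ be a nonzero polynomial of degree $j$ in $k$ satisfying (a) and (b). Its leading coefficient is a function on $E$ with at most one simple pole, so it is a constant, say $1$. Then (a) gives $j\equiv n\pmod 2$. It follows that $\dim\cB\leq m$. If $j\geq1$, the next coefficient of $Q$ is constant for the same reason, so $\rho_Q$ has leading term $-jw^{j-1}$.

The functions $h_j=\tr\Phi(z_0)^{2j}$, for $1\leq j\leq m$, depend only on $P_D$. By \eqref{eq:limit}, an algebraic relation among them would give one among the functions $\tr Y^{2j}$. Take $x_{2i-1}-x_{2i}=1/u_i$ for $1\leq i\leq m$, and move these pairs, and the last point if $n$ is odd, far from each other. Then $\tr Y^{2j}$ tends to $2\sum_i(-u_i^2)^j$, and these power sums are algebraically independent. This proves the first two assertions.

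Consequently every degree $j<n$ with $j\equiv n\pmod2$ occurs among the differences of elements of $\cB$. So $\rho_P$ runs through all polynomials with leading term $-nw^{n-1}$ which have the parity of $n-1$. A general one is separable, and has nonzero constant term if $n$ is odd.

If $n$ is even, $\cB$ is stable under adding constants. So $\Delta$ is generically nonzero, and the general curve $P=0$ is smooth by Bertini's theorem. If $n$ is odd, $\cB$ is stable under adding multiples of $k$. Moreover $P_D(0,z)$ is not identically zero, since $J-1$ is invertible. So the curves $P=0$ have finitely many base points. A general one is smooth at these points because $dk\neq0$, and elsewhere by Bertini's theorem.
\end{proof}

Suppose now that $D\in|nO|$ is reduced and rational over $F$, and that $P=P_D$ is good. Let $\Gamma$ be the smooth projective model of $P=0$. It has a projection $\pi:\Gamma\to E$ and an involution $\iota(k,z)=(-k,-z)$. Define
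\begin{align*}
T&=\{L\in\Pic\Gamma\mid L\otimes\iota^*L\cong\omega_\Gamma,\ \det\pi_*L\cong\cO\},\\
G&=\{L\in\Pic^0\Gamma\mid L\otimes\iota^*L\cong\cO,\ \Nm_\pi L\cong\cO\}.
\end{align*}
Let $U\subseteq T$ consist of those $L$ for which $\pi_*L\cong\cV_{D(L)}$ for some reduced divisor $D(L)$.

\begin{prop}\label{prop:spectral}
The curve $\Gamma$ is geometrically connected, $T$ is a torsor under $G$, and $U$ is open in $T$. The map $L\mapsto D(L)$ is a morphism $U\to|nO|$ over $F$. On geometric points, it is a bijection onto the set of reduced $D'\in|nO|$ with $P_{D'}=P$. In particular, $D=D(L)$ for a unique $L\in U(F)$.
\end{prop}

\begin{proof}
This is a case of the spectral correspondence \cite{bnr}; we give the details over an algebraically closed field. Since $\rho_P$ is separable, $P(w-1/z,z)$ has $n-1$ roots which are power series in $z$ with distinct constant terms, and one root $n/z+\cdots$. So $\pi$ is unramified over $O$.

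Let $P_{D'}=P$. Away from $O$, the operator $\Phi_{D'}$ makes $\cV_{D'}$ a module over $\pi_*\cO_\Gamma$, since the affine curve is smooth. The same holds at $O$: by \eqref{eq:rho} the eigenvalues of $\Psi$ are distinct, so $\cV'\oplus\cV''$ is a direct sum of eigenlines. Hence $\cV_{D'}=\pi_*L$ for a line bundle $L$, with $k$ acting as $\Phi_{D'}$, and $L$ is determined by this property. The endomorphisms of $\cV_{D'}$ are diagonal, and those which commute with $J$ are scalar. So $h^0(\cO_\Gamma)=1$.

Conversely, let $L$ be any line bundle with $\pi_*L\cong\cV_{D'}$, where $D'=\sum(x_i)$ is reduced. Multiplication by $k$ has at most a simple pole at $O$, so its diagonal entries are constants $p_i$. The residue of $k+1/z$ has rank one and diagonal entries $1$. After rescaling the summands, it equals $J$. Thus $k$ acts as $\Phi_{D'}+\diag(p_i)$, and the isomorphism class of $L$ determines and is determined by the set of pairs $(x_i,p_i)$.

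Replacing $L$ by $\iota^*L$ replaces each pair by $(-x_i,-p_i)$. By duality for $\pi$, replacing $L$ by $\omega_\Gamma\otimes L^{-1}$ dualizes the bundle and transposes the operator, so it replaces each pair by $(-x_i,p_i)$. Therefore $L\otimes\iota^*L\cong\omega_\Gamma$ if and only if all $p_i$ vanish. Also, $\det\pi_*L$ is trivial if and only if $D'\in|nO|$. This gives the bijection. In particular $T$ is nonempty, so it is a torsor under $G$.

Finally, for $L\in T$ the bundle $\pi_*L$ has degree $0$. When it is semistable, its Jordan--H\"older factors $\cL_{x_i}$ define a divisor $\sum(x_i)$ which varies algebraically with $L$, and the bundle is their direct sum if the $x_i$ are distinct. Hence $U$ is open and $L\mapsto D(L)$ is a morphism.
\end{proof}

For $j=1,2$, define a vector field on the complement of the diagonals in $E^n(\bbc)$ by
\begin{equation}\label{eq:xi}
\xi_j=\sum_{i=1}^n\Bigl(\bigl(\Phi(z_0)^{2j}\bigr)_{ii}-\frac1n\tr\Phi(z_0)^{2j}\Bigr)\frac{\partial}{\partial x_i}.
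\end{equation}
It is tangent to $W_n$.

\begin{lem}\label{lem:flow}
Let $F\subseteq\bbc$. For $j=1,2$, there is a $G$-invariant vector field on $T(\bbc)$ which is carried to $\xi_j$ by every local lift of $U\to|nO|$ to $W_n$.
\end{lem}

\begin{proof}
A class in $H^1(\Gamma,\cO)$ deforms $\pi_*L=\bigoplus\cL_{x_i}$ by its image in
$$H^1(E,\mathcal{E}nd(\pi_*L))=\bigoplus_{i=1}^nH^1(E,\cO).$$
If the class is given by principal parts, then up to a universal nonzero factor the derivative of $x_i$ is the sum of the residues of their $(i,i)$ entries.

For $j\geq0$, let $c_j$ be the class with principal parts $k^{2j}/(z-z_0)$ above $z_0$ and $k^{2j}/(z+z_0)$ above $-z_0$. Then $\iota^*c_j=-c_j$. Since $\Phi(-z_0)=-\Phi(z_0)^T$, the sum of residues is $2(\Phi(z_0)^{2j})_{ii}$. The number $h_j=\tr\Phi(z_0)^{2j}$ depends only on $P$. So $c_j-\frac{h_j}{n}c_0$ lies in the Lie algebra of $G$, and a constant multiple of it gives $\xi_j$.
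\end{proof}

\section{Curvature of the locus of reducible divisors}

Let $n\geq5$, and let $I$ be a nonempty proper subset of $\{1,\ldots,n\}$. Put
$$W_I=\Bigl\{x\in W_n\Bigm|\sum_{i\in I}x_i=O\Bigr\}\cong W_{|I|}\times W_{n-|I|}.$$
This is an abelian subvariety of codimension one, and its general point has distinct coordinates. Locally on $W_n(\bbc)$, it is a level set of the linear form
$$\ell=\sum_{i\in I}x_i-\frac{|I|}{n}\sum_{i=1}^nx_i=\sum_{i=1}^na_ix_i.$$
All $a_i$ are nonzero and their sum is zero. The curvature of $W_I$ in the directions $\xi_1,\xi_2$ is measured by the meromorphic function
$$\Theta=(\xi_2\ell)^2\,\xi_1\xi_1\ell-(\xi_1\ell)(\xi_2\ell)\,(\xi_1\xi_2+\xi_2\xi_1)\ell+(\xi_1\ell)^2\,\xi_2\xi_2\ell.$$
Its value at a point $x$ is the second derivative of $\ell$ along the constant linear combination
\begin{equation}\label{eq:zeta}
\zeta=(\xi_2\ell)(x)\,\xi_1-(\xi_1\ell)(x)\,\xi_2,
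\end{equation}
which satisfies $(\zeta\ell)(x)=0$.

\begin{prop}\label{prop:curved}
The function $\Theta$ does not vanish identically on $W_I$.
\end{prop}

\begin{proof}
Define $\xi_j^0$ and $\Theta^0$ on $\bbc^n$ in the same way, with $Y(x)$ in place of $\Phi(z_0)$. By \eqref{eq:limit}, $\epsilon^{13}\Theta(\epsilon x)$ tends to $\Theta^0(x)$. Both $\ell$ and $\Theta^0$ are unchanged by a common translation of the coordinates. So it is enough to find $x\in\bbc^n$, with distinct coordinates, such that $\ell(x)=0$ and $\Theta^0(x)\neq0$.

We first recall how the rational flows are integrated \cite{kks}. Let $X=\diag(x_i)$, $Y=Y(x)$ and $M=Y^2+cY^4$ for some $c\in\bbc$. Then $M$ is symmetric and $[X+tM,Y]=J-1$. For small $t$, write $g(X+tM)g^{-1}=\diag(x_i(t))$, where $g=g(t)$ is orthogonal and holomorphic in $t$, and $g(0)=1$. Let $v=g\,(1,\ldots,1)^T$. Then
$$[\diag(x_i(t)),\,gYg^{-1}]=vv^T-1.$$
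The diagonal entries give $v_i^2=1$, so $v_i=1$ by continuity. As $gYg^{-1}$ is skew-symmetric, it equals $Y(x(t))$. Since $\dot x_i=(gMg^{-1})_{ii}$, the path $x(t)$ is an integral curve of $\xi_1^0+c\xi_2^0$ up to a common translation. The perturbation formulas for simple eigenvalues give, at $t=0$,
\begin{equation}\label{eq:derivatives}
\dot\ell=\sum_ia_iM_{ii},\qquad\ddot\ell=2\sum_{i\in I,\ j\notin I}\frac{M_{ij}^2}{x_i-x_j}.
\end{equation}
Here $\dot\ell=\xi_1^0\ell+c\,\xi_2^0\ell$. If $\dot\ell=0$, then $\Theta^0=(\xi_2^0\ell)^2\,\ddot\ell$.

Replacing $I$ by its complement if necessary and renumbering, assume that $|I|\geq3$ and $1,2\in I$. Fix a general $x'=(x_3,\ldots,x_n)$, define $s$ by $2a_1s+\sum_{i\geq3}a_ix_i=0$, and put
$$x_1=s+\epsilon/2,\qquad x_2=s-\epsilon/2.$$
Then $\ell(x)=0$, and $s$ differs from $x_3,\ldots,x_n$. As $\epsilon\to0$, the matrix $\epsilon Y$ tends to the semisimple matrix which is $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on the first two coordinates and zero elsewhere. So $Y$ has two large eigenvalues, which are negatives of each other because $Y$ is skew-symmetric. Let $u$ be their common square and $R_\epsilon$ the spectral projector for this pair. By first order perturbation theory \cite[II, \S2.3]{kato},
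$$u\to\infty,\qquad R_\epsilon\to 1_2\oplus0,\qquad Y(1-R_\epsilon)\to0\oplus Y(x').$$

Write $c=(\lambda-u)/u^2$, so that $u+cu^2=\lambda$. Uniformly for bounded $\lambda$, we have $c\to0$ and
$$M\longrightarrow\lambda\,1_2\oplus Y(x')^2.$$
So $\dot\ell$ is an affine function of $\lambda$ whose coefficients converge and whose slope tends to $2a_1\neq0$. For small $\epsilon$, it follows that $\xi_2^0\ell\neq0$, and that $\dot\ell$ vanishes at a value of $\lambda$ which stays bounded. For this value, \eqref{eq:derivatives} shows that $\ddot\ell/2$ tends to
$$\sum_{i\in I-\{1,2\},\ j\notin I}\frac{\bigl((Y(x')^2)_{ij}\bigr)^2}{x_i-x_j}.$$

It remains to see that this rational function of $x'$ is nonzero. Since $n-2\geq3$, we can choose indices $i,j,l\geq3$ such that $i$ lies on one side of the partition and $j,l$ on the other. Send the remaining coordinates to infinity, far from each other. The sum tends to
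$$\pm\frac{2x_i-x_j-x_l}{(x_i-x_j)^2(x_i-x_l)^2(x_j-x_l)^2},$$
which is not identically zero.
\end{proof}

\begin{cor}\label{cor:dominant}
The rational map $W_I\dashrightarrow\cB$ given by $D\mapsto P_D$ is dominant.
\end{cor}

\begin{proof}
By Lemmas \ref{lem:base} and \ref{lem:flow}, the flows of $\xi_1$ and $\xi_2$ preserve $P_D$ on a dense subset of $W_n$, hence wherever they are defined. At a point of $W_I$ where $\Theta\neq0$, one of them is transverse to $W_I$. So the image of $W_I$ in $\cB$ contains the image of a nonempty open subset of $W_n(\bbc)$, which is Zariski dense by Lemma \ref{lem:base}.
\end{proof}

\section{From reducible divisors to divisors with large Galois group}

We keep the notation of section 4. Let $\theta:G_K\to S_n$ be a continuous homomorphism whose image preserves the partition of $\{1,\ldots,n\}$ into $I$ and its complement. It may interchange the two parts. Let $A$ be the twist of $W_I$ by $\theta$. This is the abelian variety over $K$ whose rational points are the $x\in W_I(\overline K)$ with $\gamma(x_i)=x_{\theta(\gamma)(i)}$ for all $\gamma\in G_K$. Let $d$ be the discriminant of the \'etale algebra defined by $\theta$. There is a morphism $A\to|nO|$ over $K$, and every reduced divisor coming from a point of $A$ over a field $F$ has discriminant $d$ in $F^*/F^{*2}$.

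By Proposition \ref{prop:curved}, we can choose points $x,x'\in W_I(\bbc)=A(\bbc)$ which are generic and independent over $\overline K$ and at which $\Theta\neq0$. Let $F\cong K(A)$ be the residue field of $x$ as a point of $A$, and let $D$ be the corresponding divisor over $F$. By Corollary \ref{cor:dominant}, $P=P_D$ is a generic point of $\cB$, so it is good. Let $T$, $G$, $U$ and $L\in U(F)$ be as in Proposition \ref{prop:spectral}, and put
$$C=L\otimes G^0,\qquad\delta=L\otimes\iota^*L^{-1}\in G(F),$$
where $G^0$ is the identity component of $G$. Thus $C$ is the component of $T$ containing $L$. By Proposition \ref{prop:spectral}, it is birational to a component of the geometric generic fiber of $|nO|\dashrightarrow\cB$. So it has dimension $r=n-1-m$. We use primes for the same objects constructed from $x'$.

\begin{lem}\label{lem:multiples}
The Zariski closure of the group generated by $(\delta,\delta')$ contains $G^0\times G'^0$.
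\end{lem}

\begin{proof}
Let $V\subset C$ be the smallest closed subvariety defined over $\overline{K(P)}$ which contains $L$. It is irreducible, and its dimension is the transcendence degree $n-2-m=r-1$ of $F$ over $K(P)$. The image of $V\cap U$ in $|nO|$ lies in the image of $W_I$. The generic point $x$ lies on no other translate of $W_I$ under $S_n$. So $\ell$ is constant on $V$ near $L$, if we use the local lift of $U\to|nO|$ which sends $L$ to $x$.

We claim that $V$ lies in no coset of a proper abelian subvariety of $G^0$. Otherwise $V$ is itself a coset of codimension one. By Lemma \ref{lem:flow}, the field $\zeta$ of \eqref{eq:zeta} comes from an invariant vector field on $C$. Since $\Theta(x)\neq0$, the differential of $\ell$ on $C$ is nonzero at $L$, so its kernel is the tangent space of $V$. The invariant field is therefore tangent to $V$ at $L$, hence everywhere on $V$. So $\ell$ is constant on its integral curve through $L$, which gives $\Theta(x)=0$, a contradiction. The same argument applies to $V'\subset C'$.

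Let $Z$ be the closure in question, and let $k_0$ be the algebraic closure of $K(P,P')$. Like every closed subgroup of an abelian variety defined over $k_0$, the group $Z$ is defined over $k_0$. So is the morphism
$$\kappa:C\times C'\longrightarrow G\times G'$$
which is given on each factor by $L_1\mapsto L_1\otimes\iota^*L_1^{-1}$. Up to translations, it is multiplication by $2$. Hence $\kappa^{-1}(Z)$ is a finite union of cosets of $Z^0$, and it is defined over $k_0$. It contains $(L,L')$, which by independence is a generic point of $V\times V'$ over $k_0$. So $V\times V'$ lies in one coset of $Z^0$, and the claim gives $Z^0=G^0\times G'^0$.
\end{proof}

\begin{lem}\label{lem:monodromy}
For every $N$, the pull-back to $C\cap U$ of the cover
$$W_n\stackrel{[N]}{\longrightarrow}W_n\longrightarrow|nO|$$
has geometric monodromy group $\Pi_N$.
\end{lem}

\begin{proof}
Let $H$ be this group. By Lemma \ref{lem:disc}, the generic divisor on $C$ has the constant discriminant $\Delta(P)$, so $H\subseteq\Pi_N$. The function field of $C$ over $\overline{K(P)}$ is a compositum of the function field of $|nO|_{\overline K}$ with the algebraic closure of the function field of $\cB$. This is a Galois extension of the former field, so $H$ is normal in $W_n[N]\rtimes S_n$.

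If $H$ had trivial image in $A_n$, there would be a rational lift $C\dashrightarrow W_n$ sending $L$ to $x$. A rational map of abelian varieties is a homomorphism followed by a translation. So all second derivatives of $\ell$ along invariant vector fields would vanish, contrary to $\Theta(x)\neq0$. Now apply Lemma \ref{lem:group}.
\end{proof}

\begin{prop}\label{prop:step}
If $A(K)$ is Zariski dense in $A$, then $H(n,d)$ holds.
\end{prop}

\begin{proof}
Let $N\geq1$ and let $K'$ be admissible. By Lemma \ref{lem:disc}, $\Delta(P)=\disc D=d$ in $F^*/F^{*2}$. By the same lemma, every point of $U$ over an extension of $F$ gives a divisor of discriminant $d$. In particular, the arithmetic monodromy group over $K'F$ of the cover in Lemma \ref{lem:monodromy} is also $\Pi_N$. Normalizing a component, we get a geometrically integral Galois cover of $C$ over $K'F$ with group $\Pi_N$. Its product with the corresponding cover of $C'$ has the perfect group $\Pi_N\times\Pi_N$.

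Choose $e\geq1$ such that $\delta^e\in G^0$; then also $\delta'^e\in G'^0$. Regard $C\times C'$ as an abelian variety over $K'FF'$ with origin $(L,L')$. By Lemma \ref{lem:multiples} and Theorem \ref{thm:cdjlz}, there is an integer $j$ such that the point
$$(L\otimes\delta^{ej},\ L'\otimes\delta'^{ej})$$
lies in $U\times U'$ and has an integral fiber in the product cover.

The divisor $D_j=D(L\otimes\delta^{ej})$ is rational over $F$ and has discriminant $d$. Let $\Omega$ be the extension of $K'F$ generated by an $N$-division point of an ordering of $D_j$, and let $\Omega'$ be the corresponding extension of $K'F'$. By the choice of $j$,
$$\Gal(\Omega\Omega'/K'FF')=\Pi_N\times\Pi_N.$$
So $\Gal(\Omega/K'F)=\Pi_N$. The extensions $\Omega$ and $\Omega'$ are two copies of the same Galois extension of $K'(A)$, so they contain the same algebraic extension of $K'$. They are linearly disjoint after base change to $K'FF'$, so this algebraic extension is $K'$ itself.

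Thus $\Omega$ defines a geometrically integral Galois cover of $A_{K'}$ with group $\Pi_N$. View $D_j$ as a rational map $A\dashrightarrow|nO|$ over $K$. For $a\in A(K)$ in a dense open subset, $D_j(a)$ is a reduced $K$-rational divisor of discriminant $d$. Apply Theorem \ref{thm:cdjlz} over $K'$ to the subgroup $A(K)$. It gives such a point $a$, outside any given proper closed subset, over which the fiber of this cover is integral. Then $D_j(a)$ is $N$-full over $K'$.
\end{proof}

\section{The Hilbert property and rank gain in every degree $n\geq6$}

To start the induction, we use lines which meet $E$ in a pure cubic divisor. Write $E$ as $y^2=x^3+a_4x+a_6$; in the next lemma $x$ and $y$ denote the Weierstrass coordinates. For $t\neq0$, put
$$u(t)=\frac{3a_4-t^4}{6t},\qquad c(t)=a_6-u(t)^2+\frac{t^6}{27}.$$
Then
\begin{equation}\label{eq:pure}
x^3+a_4x+a_6-(tx+u(t))^2=(x-t^2/3)^3+c(t).
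\end{equation}
So when $c(t)\neq0$, the line $y=tx+u(t)$ cuts out a reduced divisor of discriminant $-3$. The function $c$ is not identically zero, since its leading term is $t^6/108$.

\begin{lem}\label{lem:six}
The statement $H(6,d)$ holds for every $d\in K^*$.
\end{lem}

\begin{proof}
Let $S$ be the curve $w^3=-c(t)$, $t\neq0$. Ordering the three roots of \eqref{eq:pure} cyclically gives a nonconstant $A_3$-equivariant morphism $\phi:S\to W_3$ over $K(\sqrt{-3})$. The curve $S$ is geometrically irreducible, since otherwise its components would be rational, and $W_3$ contains no rational curve.

We claim that $\phi(S)$ lies in no coset of a proper abelian subvariety of $W_3$. Such a coset would be an $A_3$-stable curve of genus one. The action on it would be nontrivial, because $A_3$ has only nine fixed points on $W_3$, so it would contain at most three fixed points. On the other hand, comparing coefficients shows that the tangent line at a point $p$ of order $3$ has slope $t$ with $x(p)=t^2/3$, and that it is the line $y=tx+u(t)$ if $t\neq0$. At most two of the eight points of order $3$ have $x(p)=0$. So $\phi(S)$ contains at least six fixed points $(p,p,p)$, which proves the claim.

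Let $K_1=K[s]/(s^2-d)$. For $(t_0,t_1)\in K^2$, put $t=t_0+t_1s$ and $t_\pm=t_0\pm t_1\sqrt d$. For a general such pair,
$$K_1[x]/\bigl((x-t^2/3)^3+c(t)\bigr)$$
is an \'etale $K$-algebra of degree $6$. Modulo squares, its discriminant is $d^3N_{K_1/K}(-3)$, that is, $d$. It defines a homomorphism $\theta:G_K\to S_6$ preserving a partition into two triples. The points cut out by the lines with slopes $t_+$ and $t_-$ form a point $(q_+,q_-)\in W_3\times W_3$ which is $K$-rational on the twist $A$ by $\theta$. By Proposition \ref{prop:step}, it suffices to choose $(t_0,t_1)$ so that this point generates a dense subgroup.

Let $K'$ be a finite extension of $K(\sqrt d,\sqrt{-3})$ over which all endomorphisms of $E$ are defined. By the Hilbert irreducibility theorem for $S\times S$, there is a Zariski dense set of $(t_0,t_1)\in K^2$ for which $\theta(G_{K'})=A_3\times A_3$. For these, the identity component $Z$ of the closure of $\bbz(q_+,q_-)$ is stable under $A_3\times A_3$, as in Lemma \ref{lem:dense}. The Lie algebra of $W_3\times W_3$ is a sum of four distinct characters of this group. So if $Z$ is a proper subvariety, one of its projections is a proper $A_3$-stable abelian subvariety $B$ of $W_3$. There are only finitely many such $B$, and the corresponding point $q_\pm$ is a torsion point of bounded degree in $W_3/B$. Hence $q_\pm$ lies in a fixed finite union of proper cosets. By the claim, this happens for only finitely many values of $t_\pm$, and we can avoid them.
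\end{proof}

\begin{thm}\label{thm:main}
Let $K$ be a finitely generated field of characteristic zero, $E/K$ an elliptic curve, $d\in K^*$ and $n\geq6$. Then $H(n,d)$ holds, and $X_n^d$ has the Hilbert property over $K$. In particular, the $K$-rational points of $E^{n-1}/A_n$ are Zariski dense and do not form a thin set.
\end{thm}

\begin{proof}
By Proposition \ref{prop:criterion}, it is enough to prove $H(n,d)$. The case $n=6$ is Lemma \ref{lem:six}. Let $n\geq7$ and suppose that $H(n-1,d)$ holds. By Lemma \ref{lem:dense}, there is a reduced $K$-rational divisor in $|(n-1)O|$ of discriminant $d$, an ordering of which generates a dense subgroup of $W_{n-1}$. Let $\theta:G_K\to S_{n-1}\subset S_n$ be the action on its points, and let $I=\{1,\ldots,n-1\}$. Then $W_I=W_{n-1}\times\{O\}$, and the twist of $W_I$ by $\theta$ has dense $K$-rational points. Proposition \ref{prop:step} gives $H(n,d)$.
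\end{proof}

\begin{cor}\label{cor:rank}
Under the hypotheses of Theorem \ref{thm:main}, there is an infinite sequence of extensions $L_i/K$ of degree $n$ and discriminant $d$ modulo squares, whose Galois closures $\widetilde L_i$ are linearly disjoint over $K(\sqrt d)$, such that
\begin{enumerate}
\item $\Gal(\widetilde L_i/K)$ is $A_n$ if $d$ is a square, and $S_n$ otherwise;
\item $\operatorname{rank}E(L_i)>\operatorname{rank}E(K)$;
\item $E(\widetilde L_i)\otimes\bbq$ contains the standard representation of $\Gal(\widetilde L_i/K)$, of dimension $n-1$.
\end{enumerate}
\end{cor}

\begin{proof}
Given $L_1,\ldots,L_{i-1}$, take $N=1$ and an admissible field $K'$ containing their Galois closures. Let $D=\sum(x_j)$ be $1$-full over $K'$, and put $L_i=K(x_1)$. Then $\Gal(\widetilde L_iK'/K')=A_n$. This gives the linear disjointness and, since $\disc D=d$, assertion (1). By Lemma \ref{lem:dense}, the only linear relations among $x_1,\ldots,x_n$ are the multiples of $\sum x_j=O$. This gives (3). It also shows that no nonzero multiple of $x_1$ is $K$-rational, which gives (2).
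\end{proof}

\begin{rem}
Proposition \ref{prop:step} also applies to $n=5$, but we have no starting divisor in that degree which works for all $E$ and $d$. For $n=4$ and the partition into two pairs, the divisor $D$ is invariant under $[-1]$. Then $\delta$ is trivial and the construction gives nothing new. So the corresponding questions for $n=3,4,5$ are left open.
\end{rem}

\end{document}
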